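\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{defins}[thm]{Definitions}
\newtheorem{remi}[thm]{Reminder}
\newtheorem{nota}[thm]{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fin}{\hfill$\bullet$}

\begin{document}

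\title[Patterns of Smooth Varieties]{Cohomological Patterns of Smooth Projective Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subseteq\PP^N$ be a smooth projective variety of dimension $w\geq1$ over an algebraically closed field of characteristic zero, with homogeneous coordinate ring $R$. Let $\cQ_X$ be the set of all pairs $(i,n)$ with $H^i_{R_+}(R)_n\neq0$.

We determine all sets which occur as $\cQ_X$. The only restrictions are those given by the vanishing theorems of Serre and Kodaira and by the Castelnuovo--Mumford lemma. In particular, every positive combinatorial pattern is the cohomological pattern of the structure sheaf of a smooth projectively normal variety. This solves the realization problem for smooth complex projective varieties in all dimensions.

We also describe the possible sequences of $a$-invariants of $R$, and a range in which the dimensions of the spaces $H^i_{R_+}(R)_n$ can be chosen freely.
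\end{abstract}
\maketitle

\section{Introduction}

The question treated in this paper is: \emph{in which degrees can a smooth projective variety have cohomology?}

\smallskip

For coherent sheaves the answer is known. Brodmann and Hellus [2] attached to a coherent sheaf $\mathcal F$ on a projective scheme its \emph{cohomological pattern}, the set of all $(i,n)$ with $H^i(\mathcal F(n))\neq0$. Over a field they characterized these sets by combinatorial axioms. If $X$ is a smooth complex projective variety, the pattern
\[
\cP_X:=\{(i,n)\mid H^i(X,\cO_X(n))\neq0\}
\]
obeys Kodaira vanishing in addition: it is \emph{positive} (see Reminder \ref{patterns} for our conventions). The \emph{realization problem}, which goes back to [1] and [2], asks whether each positive pattern is of the form $\cP_X$.

\smallskip

Several constructions give partial information. Evans and Griffith [6], Rao [13], and Migliore, Nagel and Peterson [12] produce varieties or schemes with prescribed intermediate cohomology modules. They do so up to a shift of degrees, and they do not prescribe the end of the top cohomology. Kurano, Sato, Singh and Watanabe [10] use diagonal subalgebras to find smooth projectively normal varieties with $H^1(X,\cO_X)=0$ and $H^1(X,\cO_X(1))\neq0$. For the realization problem one has to control all cohomology groups in all degrees at once. The top group is the delicate one, since a pattern may require it to end as early as the Castelnuovo--Mumford lemma allows.

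\smallskip

We solve a finer problem, which also records the degrees in which $X$ fails to be projectively normal. Let $R$ be the homogeneous coordinate ring of $X$ and put
\[
\cQ_X:=\{(i,n)\mid H^i_{R_+}(R)_n\neq0\}.
\]
Our main result is the following (see Theorem \ref{main}).

\begin{quote}\itshape
Let $w\geq1$. A set $Q\subseteq\{1,\dots,w+1\}\times\Z$ equals $\cQ_X$ for a smooth projective variety $X$ of dimension $w$ in characteristic zero if and only if the following conditions hold.
\begin{enumerate}
\item[\rm(A1)] There is an integer $e\geq-w-1$ such that $(w+1,n)\in Q$ exactly for $n\leq e$.
\item[\rm(A2)] Only finitely many $(i,n)\in Q$ have $i\leq w$. All of these have $n\geq0$, and $(1,0)\notin Q$.
\item[\rm(A3)] If $(i,n)\in Q$, then $(k,n+i-k-1)\in Q$ for some $k\geq i$.
\end{enumerate}
\end{quote}

\noindent The dimension of the ambient projective space is not prescribed. If $Q$ has no points with $i=1$, we obtain the answer to the realization problem (see Corollary \ref{positive}):

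\begin{quote}\itshape
Each positive pattern of width $w\geq1$ equals $\cP_X$ for a smooth projectively normal variety $X$ of dimension $w$.
\end{quote}

\noindent In a large range the construction controls dimensions as well (see Corollary \ref{values}):

\begin{quote}\itshape
For given $e\geq0$, the numbers $\dim H^i_{R_+}(R)_n$ with $1\leq i\leq w$, $n\geq1$ and $i+n\leq e+w+2$ can be prescribed arbitrarily.
\end{quote}

The proof has two steps. In Section 3 we blow up a variety $W$ and embed it so that its cohomology in positive degrees is that of a given, possibly disconnected, subvariety. In Section 4 we pass to a divisor whose ideal sheaf is acyclic in a chosen degree $l$. This preserves the intermediate cohomology in degrees $\leq l$, makes the top cohomology end in degree $l-1$, and lets us insert new cohomology in degrees $>l$. The divisor then serves as the subvariety for the next value of $l$.

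\smallskip

Two of our tools have well known precedents. The embeddings of blow-ups in Section 3 are of the kind studied in [4] and [10]. Line bundles on products of projective spaces are used to produce prescribed cohomology in [2] and [5].

\section{Preliminaries}

This section fixes notation and shows that (A1), (A2) and (A3) are necessary.

\begin{nota}\label{notation}
(A) We work over an algebraically closed field $\K$ of characteristic zero. Varieties are irreducible. We write $\N$ for the positive and $\N_0$ for the non-negative integers. Line bundles are written additively, $\cG(L)$ means $\cG\otimes L$, and $K_W$ is the canonical bundle of a smooth variety $W$.

\smallskip

(B) An \emph{embedded variety} is a smooth projective variety $X$ of positive dimension, together with a line bundle $H$ and a very ample subspace $V\subseteq H^0(X,H)$. Its homogeneous coordinate ring $R=R(X)$ is the subalgebra of $\bigoplus_nH^0(X,nH)$ generated by $V$. Put $h^i_X(n):=\dim_\K H^i_{R_+}(R)_n$. Then (see [3, Chapter 20])
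\[
h^1_X(n)=\dim H^0(X,nH)/R_n,\qquad h^i_X(n)=h^{i-1}(X,nH)\quad(i\geq2).
\]
Let $e(X)$ be the largest $n$ with $h_X^{\dim X+1}(n)\neq0$. By Serre duality, $h_X^{\dim X+1}(n)\neq0$ for all $n\leq e(X)$.

\smallskip

(C) The \emph{$i$-th row} of a set $Q\subseteq\Z^2$ is $\{n\mid(i,n)\in Q\}$. We call $n$ the \emph{degree} of the point $(i,n)$. \fin
\end{nota}

\begin{remi}\label{tools}
\emph{(Vanishing theorems)} Let $Y$ be a projective scheme and $B$ an ample line bundle on $Y$.

\smallskip

(A) Let $\mathcal M$ be a coherent module over $\cO_Y[y_1,\dots,y_r]$. Serre's theorem over the ring $\K[y_1,\dots,y_r]$ gives $t_0$ with $H^i(Y,\mathcal M(tB))=0$ for $i\geq1$ and $t\geq t_0$ (see [8, III.5.2]). The same $t_0$ works for all $\cO_Y$-direct summands of $\mathcal M$.

\smallskip

(B) (Fujita, see [11, Theorem 1.4.35].) For each coherent sheaf $\cG$ there is $k_0$ with $H^i(Y,\cG(kB+A))=0$ for all $i\geq1$, all $k\geq k_0$ and all nef line bundles $A$.

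\smallskip

(C) (Mumford, see [11, Theorem 1.8.3].) Let $\cG$ be a coherent sheaf on a projective space with $H^i(\cG(-i))=0$ for $i\geq1$. Then $H^0(\cO(1))\otimes H^0(\cG(k))\to H^0(\cG(k+1))$ is onto for $k\geq0$.

\smallskip

(D) (Formal functions, see [7, 4.1.5 and 4.1.7].) Let $\varphi:W\to Y$ be a projective morphism, $p\in Y$ a closed point with ideal $\fm$, and $\cI\subseteq\cO_W$ an ideal with zero set $\varphi^{-1}(p)$. Let $\cG$ be coherent on $W$. If $H^i(\cG/\cI^t\cG)=0$ for all $t$, then $(R^i\varphi_*\cG)_p=0$. Moreover, for each $m$ we have $\varphi_*(\cI^t\cG)_p\subseteq\fm^m(\varphi_*\cG)_p$ for $t\gg0$. \fin
\end{remi}

\begin{remi}\label{patterns}
\emph{(Patterns, cf. [2])} A \emph{combinatorial pattern of width $w$} is a set $P\subseteq\{0,\dots,w\}\times\Z$ with the following properties. The rows $0$ and $w$ are not empty. The rows $i>0$ are bounded above. For each $(i,n)\in P$ there are $j\leq i\leq k$ with
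\[
(j,n+i-j+1)\in P\quad\text{and}\quad(k,n+i-k-1)\in P.
\]
For $w\geq1$ we call $P$ \emph{positive} if its row $0$ is $\N_0$ and all rows $i<w$ lie in $\N_0$. By [2] and Kodaira vanishing, $\cP_X$ is a positive pattern of width $\dim X$ for each embedded variety $X$. \fin
\end{remi}

\begin{defin}
Let $w\geq1$. A set $Q\subseteq\{1,\dots,w+1\}\times\Z$ is \emph{$w$-admissible} if it satisfies the conditions (A1), (A2) and (A3) of the introduction. The integer $e$ of (A1) is denoted by $e(Q)$. \fin
\end{defin}

\begin{prop}\label{necessary}
If $X\subseteq\PP^N$ is an embedded variety of dimension $w$, then $\cQ_X$ is $w$-admissible.
\end{prop}

\begin{proof}
For $t\geq1$, Kodaira vanishing shows that $h^0(K_X+tH)$ is given by a polynomial of degree $w$. So it is non-zero for some $t\in\{1,\dots,w+1\}$. This gives (A1). Condition (A2) follows from the theorems of Serre and Kodaira and from $H^0(\cO_X)=\K$.

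Condition (A3) is clear for $i=w+1$. Let $\cI$ be the ideal sheaf of $X$, so that $h^k_X(m)=h^k(\PP^N,\cI(m))$ for $k\geq1$ and $m\geq-N$. Let $(i,n)\in\cQ_X$ with $i\leq w$. The Koszul complex of the coordinates yields a finite left resolution of $\cI(n)$ whose $j$-th term is a sum of copies of $\cI(n-j-1)$. Hence $H^{i+j}(\cI(n-j-1))\neq0$ for some $j\geq0$. Here $i+j\leq N$, so $n-j-1\geq-N$, and we may take $k=i+j$.
\end{proof}

\section{Concentrating Cohomology on a Subvariety}

Throughout this section $W$ is a smooth projective variety of dimension $d\geq2$.

\begin{defins}\label{marking}
(A) A \emph{marking} $(F,H)$ of $W$ consists of a union $F$ of finitely many pairwise disjoint smooth closed subvarieties $F_\alpha$ with $1\leq\dim F_\alpha<d$, a line bundle $H$ on $W$, and very ample subspaces $V_\alpha\subseteq H^0(F_\alpha,H)$. We allow $F=\emptyset$. Each $F_\alpha$ is an embedded variety, and we put $h^i_F:=\sum_\alpha h^i_{F_\alpha}$. The ideal sheaf of $F$ is denoted by $\cI$ and its conormal bundle by $\cC$.

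\smallskip

(B) The marking is \emph{contractible} if there are a birational morphism $\varphi:W\to Y$ to a normal projective variety and points $p_\alpha\in Y$ such that $\varphi^{-1}(p_\alpha)=F_\alpha$ as sets and $\varphi$ is an isomorphism over the complement of these points. In this case we fix a very ample bundle $\cO_Y(1)$ and put
\[
A:=\varphi^*\cO_Y(1),\qquad H_a:=H+aA.
\]
The bundle $A$ is nef and big. It is trivial on $F$, so we identify $H_a|_F$ with $H|_F$.

\smallskip

(C) A line bundle $L$ on $W$ is \emph{good} if for all $i\geq1$ and $k\geq0$
\begin{align}
H^i\big(F,(S^j\cC)(L+kH)\big)&=0\quad\text{for all }j\geq1,\label{good1}\\
H^i\big(F,(S^j\cC)(K_W+L+kH)\big)&=0\quad\text{for all }j\geq0.\label{good2}
\end{align}
Whether $L$ is good depends only on $L|_F$. If $L$ is good, so is $L+H$. \fin
\end{defins}

\begin{lem}\label{prepare}
Let $(F,H)$ be a marking of $W$ and let $L_1,\dots,L_r$ be line bundles on $W$. There is a blow-up $\beta:W'\to W$ with smooth centre such that the strict transform $F'$ of $F$ maps isomorphically to $F$, the marking $(F',\beta^*H)$ is contractible, and all $\beta^*L_\nu$ are good.
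\end{lem}

\begin{proof}
Let $B$ be very ample on $W$, and choose $b_0$ such that $\cI(b_0B)$ is globally generated. Let $b>b_0$, let $s\in H^0(W,bB)$ be general, and let $\Gamma$ be the zero scheme of $s|_F$. It is a smooth divisor of $F$. Let $\beta$ be the blow-up of $\Gamma$, with exceptional divisor $E$. Then $F'\cong F$ and $\cI\cO_{W'}=\cI_{F'}(-E)$. As $E|_{F'}=\Gamma$, the conormal bundle of $F'$ is $\cC':=\cC(bB)$. By adjunction, on a component of codimension $c\geq1$ we have $K_{W'}|_{F'}=(K_W+cbB)|_F$.

The bundles $\cC(b_0B)$ and $H|_F$ are globally generated. So Reminder \ref{tools}(A) gives $t_0$, independent of $b$, such that
\[
H^i\big(F,S^j(\cC(b_0B))(M+kH+tB)\big)=0
\]
for $i\geq1$, $j,k\geq0$, $t\geq t_0$ and all $M$ among the $L_\nu$ and $K_W+L_\nu$. Thus all $\beta^*L_\nu$ are good if $b\gg0$.

The bundle $A':=b\beta^*B-E$ is globally generated, since $\cI_\Gamma(bB)$ is. It is trivial on $F'$. Let $C\not\subseteq F'$ be an irreducible curve. If $\beta(C)$ is a point, then $A'\cdot C=-E\cdot C>0$. Otherwise $\beta^*B\cdot C>0$. The bundle $b_0\beta^*B-E$ has no base points outside $F'$, so again $A'\cdot C>0$. Therefore the Stein factorization of the morphism given by $A'$ is a contraction as in Definition \ref{marking}(B).
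\end{proof}

\begin{lem}\label{vanish}
Let $(F,H)$ be a contractible marking and let $L$ be good.
\begin{enumerate}
\item[\rm(a)] For $i,t\geq1$ and $k\geq0$ we have
\[
R^i\varphi_*\big(\cI^t(L+kH)\big)=0=R^i\varphi_*(K_W+L+kH).
\]
\item[\rm(b)] If $a\gg0$, then for all $i\geq1$ and all $k\geq1$
\[
H^i\big(W,\cI(L+kH_a)\big)=0=H^i(W,K_W+L+kH_a).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\cI^j/\cI^{j+1}=S^j\cC$. So the claim follows from \eqref{good1}, \eqref{good2} and Reminder \ref{tools}(D).

(b) As $H$ is ample on the fibres of $\varphi$, some $H_{a_1}$ is ample. By Reminder \ref{tools}(B) there is $k_0$ such that the claim holds for all $k\geq k_0$ and all $a\geq a_1$. For each of the finitely many remaining $k$ it holds for $a\gg0$, by (a), the Leray spectral sequence and Serre vanishing on $Y$.
\end{proof}

\begin{prop}\label{concentrate}
Let $(F,H)$ be a contractible marking such that $-dH$ is good. For $a\gg0$ the space
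\[
V:=\{s\in H^0(W,H_a)\mid s|_{F_\alpha}\in V_\alpha\text{ for all }\alpha\}
\]
is very ample, and the embedded variety $(W,H_a,V)$ satisfies
\[
h^i_W(n)=h^i_F(n)\quad\text{for all }i\geq1\text{ and all }n\geq1.
\]
\end{prop}

\begin{proof}
The trivial bundle is good. So, by Lemma \ref{vanish}(b), for $a\gg0$ and $n\geq1$ the restriction $H^i(W,nH_a)\to H^i(F,nH)$ is bijective for $i\geq1$ and surjective for $i=0$. It suffices to show that, for all $n\geq1$,
\begin{equation}\label{image}
\operatorname{im}(S^nV)=\{s\in H^0(W,nH_a)\mid s|_{F_\alpha}\in R(F_\alpha)_n\text{ for all }\alpha\}.
\end{equation}
Indeed, for $n\gg0$ the right hand side is all of $H^0(W,nH_a)$. As $H_a$ is ample, $V$ is then very ample. Moreover \eqref{image} gives $h^1_W(n)=h^1_F(n)$.

Let $\cR_n\subseteq\varphi_*(nH)$ be the subsheaf of sections whose restriction to each $F_\alpha$ lies in $R(F_\alpha)_n$. Then $\cR:=\bigoplus_{n\geq0}\cR_n$ is a graded algebra with coherent components and $\cR_0=\cO_Y$. We claim that it is generated by $\cR_1$. This is clear away from the points $p_\alpha$. So we pass to stalks at $p_\alpha$, with maximal ideal $\fm$.

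Filter $\cR_n$ by $\cR_n^0:=\cR_n$ and $\cR_n^t:=\varphi_*(\cI^t(nH))$ for $t\geq1$. By Lemma \ref{vanish}(a),
\[
\cR^0_n/\cR_n^1=R(F_\alpha)_n,\qquad
\cR^t_n/\cR^{t+1}_n=H^0\big(F_\alpha,(S^t\cC)(nH)\big)\quad(t\geq1).
\]
Multiplication by $V_\alpha=\cR^0_1/\cR^1_1$ maps the $t$-th quotient in degree $n$ onto the $t$-th quotient in degree $n+1$. For $t=0$ this is obvious. For $t\geq1$ it follows from Reminder \ref{tools}(C), since $-dH$ is good. Hence $\cR_{n+1}=\cR_1\cR_n+\cR_{n+1}^t$ for all $t$. By Reminder \ref{tools}(D), for $t\gg0$ we have
\[
\cR^t_{n+1}\subseteq\fm^2\varphi_*((n+1)H)\subseteq\fm\cR_{n+1}.
\]
Nakayama's lemma now proves the claim.

Embed $Y$ in $\PP^m=\operatorname{Proj}\K[x]$ by $\cO_Y(1)$, and choose $c$ such that $\cR_1(c)$ is globally generated. By the claim, $\bigoplus_n\cR_n(nc)$ is the quotient of some $\cO_{\PP^m}[y_1,\dots,y_r]$ by a graded ideal $\bigoplus_n\mathcal J_n$. Reminder \ref{tools}(A) gives $t_0\geq1$ with $H^1(\mathcal J_n(t))=0$ for all $n$ and all $t\geq t_0$. So, if $a\geq c+t_0$, the maps
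\[
\K[x]_{n(a-c)}\otimes\K[y]_n\longrightarrow H^0(Y,\cR_n(na))
\]
are onto for all $n\geq1$. The spaces on the left form an algebra generated in degree $n=1$. The space on the right is the right hand side of \eqref{image}. This proves \eqref{image}.
\end{proof}

\section{Divisors with Prescribed Cohomology}

We fix $w\geq1$. The following proposition is the inductive step of our construction.

\begin{prop}\label{divisor}
Let $W$ be a smooth projective variety of dimension $w+1$, with a marking $(F,H)$ and a line bundle $D$. Let $l\geq1$. Assume that $F$ is the disjoint union of closed subsets $Z$ and $T$ such that
\begin{enumerate}
\item[\rm(i)] $h^i_Z(n)=0$ for all $i$ and all $n>l$, and $h_Z^{w+1}(l)=0$;
\item[\rm(ii)] $h^i_T(n)=0$ for all $i$ and all $n\geq1$;
\item[\rm(iii)] $D|_Z$ is trivial and $D|_T$ is globally generated.
\end{enumerate}
Then there are an embedded variety $W'$, birational to $W$, and a smooth irreducible divisor $X\subseteq W'$ such that, for the induced embedding, $e(X)=l-1$ and for $1\leq i\leq w$
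\[
h^i_X(n)=\begin{cases}
h^{i-1}(W,\cO_W)&\text{if }n=0\text{ and }i\geq2,\\
h^i_Z(n)&\text{if }1\leq n\leq l,\\
h^i(T,nH-D)&\text{if }n>l.
\end{cases}
\]
\end{prop}

\begin{proof}
The numbers $h^j(\cO_W)$ are birational invariants. So, by Lemma \ref{prepare}, we may assume that the marking is contractible and that $-(w+1)H$, $D-lH$ and $lH-D$ are good.

\smallskip

\emph{Step 1: an acyclic line bundle.} By Lemma \ref{vanish}(a) and Serre vanishing on $Y$, the bundle $G_0:=K_W+D-lH+gA$ has no higher cohomology for some $g$. Let $r:=h^0(G_0)$. Choose points $q_1,\dots,q_r\in W\setminus F$ such that evaluation of $H^0(G_0)$ at these points is bijective. Let $\pi:W'\to W$ be their blow-up, with exceptional divisor $E$, and put $G:=\pi^*G_0-E$. Then
\begin{equation}\label{acyclic}
H^i(W',G)=0\quad\text{for all }i.
\end{equation}

The map $\pi$ is an isomorphism near $F$. So $(F,\pi^*H)$ is a marking of $W'$. It is contractible, with $Y$ replaced by its blow-up in the points $\varphi(q_\nu)$. From now on $\varphi$, $A$ and $H_a$ refer to this marking. We have $(G-K_{W'})|_F\cong(D-lH)|_F$, so $G-K_{W'}$ and $K_{W'}-G$ are good. Let $a\gg0$, embed $W'$ as in Proposition \ref{concentrate}, and put
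\[
D_a:=G-K_{W'}+lH_a.
\]

\emph{Step 2: the cohomology of $nH_a-D_a$.} By Serre duality,
\[
h^i(W',nH_a-D_a)=h^{w+1-i}\big(W',G+(l-n)H_a\big).
\]
So \eqref{acyclic} and Lemma \ref{vanish}(b), applied to $L=G-K_{W'}$, give
\begin{equation}\label{low}
H^i(W',nH_a-D_a)=0\quad\text{if }n=l,\text{ or if }n<l\text{ and }i\leq w.
\end{equation}
For $n>l$ we apply Lemma \ref{vanish}(b) to $L=K_{W'}-G$ and $k=n-l$. Since $D_a|_F\cong D|_F$, we get
\begin{equation}\label{high}
H^i(W',nH_a-D_a)\cong H^i(F,nH-D)=H^i(T,nH-D)\quad(i\geq1,\ n>l).
\end{equation}
Here $Z$ does not contribute, by (i) and (iii).

\smallskip

\emph{Step 3: the divisor.} The sheaf $\varphi_*D_a$ is the $la$-th twist of a sheaf which does not depend on $a$. So it is globally generated, and $D_a$ has no base points outside $F$. By Lemma \ref{vanish}(b) we have $H^1(\cI(D_a))=0$. In view of (iii), there are no base points on $F$ either. By Bertini's theorem a general section of $D_a$ has a smooth zero scheme $X$. Consider the exact sequences
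\begin{equation}\label{restriction}
0\to\cO_{W'}(nH_a-D_a)\to\cO_{W'}(nH_a)\to\cO_X(nH_a)\to0.
\end{equation}
For $n=0$, \eqref{low} yields $H^0(\cO_X)=\K$. So $X$ is a non-empty irreducible divisor. Its coordinate ring is the image of $R(W')$.

Let $n\leq l$. By \eqref{low}, the restriction $H^j(W',nH_a)\to H^j(X,nH_a)$ is bijective for $0\leq j\leq w-1$. Thus $h^i_X(n)=h^i_{W'}(n)$ for $1\leq i\leq w$. Together with Proposition \ref{concentrate} and (ii), this gives the first two cases of our formula.

Let $n>l$. Then $h^i_{W'}(n)=h^i_F(n)=0$ for all $i\geq1$. That is, $R(W')_n=H^0(W',nH_a)$ and $nH_a$ has no higher cohomology. So \eqref{restriction} gives $h^i_X(n)=h^i(W',nH_a-D_a)$ for all $i\geq1$. The third case now follows from \eqref{high}.

It remains to compute $e(X)$. By \eqref{low}, $h_X^{w+1}(l)=h^{w+1}_{W'}(l)=h^{w+1}_F(l)=0$. In degree $l-1$ we have the exact sequence
\[
H^w(X,(l-1)H_a)\to H^{w+1}(W',(l-1)H_a-D_a)\to H^{w+1}(W',(l-1)H_a).
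\]
The last term is zero if $l>1$, and independent of $a$ if $l=1$. The middle term has dimension $h^0(G+H_a)$, which tends to infinity with $a$ because $A$ is big. So $h_X^{w+1}(l-1)\neq0$.
\end{proof}

Next we provide the varieties which will be used as components of $T$.

\begin{defin}
Let $l\geq1$. An \emph{$l$-chain} is a set $C=\{(i_0,n_0),\dots,(i_\mu,n_\mu)\}\subseteq\Z^2$ such that
\begin{gather*}
1\leq i_0\leq\dots\leq i_\mu\leq w,\qquad i_\nu+n_\nu=i_0+n_0-\nu\quad\text{for all }\nu,\\
n_\mu>l,\qquad i_\mu+n_\mu\leq w+l+1.
\end{gather*}
Note that $n_0>\dots>n_\mu$. For $1\leq i\leq w$ the set $\{(i,l+1)\}$ is an $l$-chain. \fin
\end{defin}

\begin{lem}\label{chain}
For each $l$-chain $C$ there are a product of projective spaces $T_C$ with $1\leq\dim T_C\leq w$ and a very ample line bundle $D_C$ on $T_C$ such that, with $H_C:=\cO(1,\dots,1)$,
\[
C=\{(i,n)\mid i\geq1,\ n>l,\ H^i(T_C,nH_C-D_C)\neq0\}.
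\]
If $C$ is a single point, the corresponding cohomology group has dimension one.
\end{lem}

\begin{proof}
Let $\Lambda:=\{l+1,\dots,i_0+n_0\}\setminus\{n_0,\dots,n_\mu\}$. This set is not empty and has $i_\mu+n_\mu-l-1\leq w$ elements. For each maximal block $\{u,\dots,v\}$ of consecutive integers in $\Lambda$ take a factor $\PP^{v-u+1}$, and let $D_C$ have degree $v+1$ on this factor.

On $\PP^{v-u+1}$ the bundle $\cO(n-v-1)$ is acyclic for $u\leq n\leq v$. For $n>v$ its only non-zero cohomology group is $H^0$, and for $n<u$ it is $H^{v-u+1}$. This group has dimension one for $n=v+1$ and for $n=u-1$. By the K\"unneth formula, $nH_C-D_C$ is acyclic for $n\in\Lambda$. For $n\notin\Lambda$ it has exactly one non-zero cohomology group, with index $\#\{z\in\Lambda\mid z>n\}$. This index is $0$ if $n>i_0+n_0$, and it is $i_0+n_0-n_\nu-\nu=i_\nu$ if $n=n_\nu$. Finally, if $\mu=0$, each block is adjacent to $n_0$. This gives the last statement.
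\end{proof}

\begin{lem}\label{place}
Let $W$ be a smooth projective variety of dimension $w+1$, let $p\in W$, and let $T$ be a product of projective spaces of dimension $\leq w$. There is a birational morphism $\beta:W'\to W$ of smooth projective varieties such that $\beta$ is an isomorphism over $W\setminus\{p\}$, the fibre $\beta^{-1}(p)$ contains $T$, and each line bundle on $T$ is the restriction of $\cO_{W'}(E)$ for a divisor $E$ supported in $\beta^{-1}(p)$.
\end{lem}

\begin{proof}
After adding a factor we may assume that $\dim T=w$. Let $U$ be the total space of $\cO_T(-1,\dots,-1)$. It is a smooth quasi-projective toric variety and contains $T$ as the zero section. As $U$ maps birationally to the affine cone over $T$, the characters which are regular on $U$ are the lattice points of a cone of full dimension.

The interior of this cone contains a basis of the character lattice. To see this, extend a primitive interior vector to a basis and add large multiples of it to the other basis vectors. Interior characters vanish on all invariant prime divisors. So this basis defines a morphism $U\to\Af^{w+1}$ which is an isomorphism between the open tori and sends the complement of the torus to $0$.

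Choose an affine neighbourhood $\Omega$ of $p$ and an \'etale map $\Omega\to\Af^{w+1}$ whose fibre over $0$ is $\{p\}$. Let $U':=U\times_{\Af^{w+1}}\Omega$. It is \'etale over $U$. So it is smooth, and the preimage $U^\circ$ of the torus is dense in it. Now $U^\circ$ is an open subset of $\Omega\setminus\{p\}$, while $U'\setminus U^\circ$ lies over $p$ and contains a copy of $T$. In particular $U'$ is a quasi-projective variety, birational over $W$.

Hence $U'$ is an open subset of the blow-up of $W$ along an ideal $\fa$ (see [8, II.7.17]). As $W$ is smooth, we may assume that the zero set of $\fa$ has codimension $\geq2$. On $U^\circ$ the ideal $\fa$ is invertible and hence trivial. So $\fm_p^t\cO_{U'}\subseteq\fa\cO_{U'}$ for some $t$. Put $\fb:=\fa+\fm_p^t$. Then $\fb\cO_{U'}=\fa\cO_{U'}$, and $U'$ maps to the blow-up $W''$ of $W$ along $\fb$.

For $0\neq f\in\fa(\Omega)$, the ring $\cO(\Omega)[\fb/f]$ contains $\cO(\Omega)[\fa/f]$, and its elements are regular on $U'\cap\operatorname{Spec}\cO(\Omega)[\fa/f]$. Therefore $U'\to W''$ is a local isomorphism. Being birational, it is an open immersion. Let $W'\to W''$ be a projective resolution which is an isomorphism over the smooth locus [9]. Then $W'$ contains $U'$, and $W'\to W$ is an isomorphism over $W\setminus\{p\}$.

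Each line bundle on $T$ extends to $U$, where it is given by an invariant divisor. The preimage of this divisor in $U'$ lies over $p$. We take its closure for $E$.
\end{proof}

\begin{prop}\label{construct}
Let $W$ be a smooth projective variety of dimension $w+1$ and let $e\geq0$. Let $c(i,n)\in\N_0$ be given for $1\leq i\leq w$ and $1\leq n\leq e+1$. Let $C_1,\dots,C_r$ be $(e+1)$-chains, not necessarily distinct. Then there is a smooth irreducible divisor $X$ on an embedded variety birational to $W$ such that $e(X)=e$ and for $1\leq i\leq w$
\[
h^i_X(n)=\begin{cases}
h^{i-1}(W,\cO_W)&\text{if }n=0\text{ and }i\geq2,\\
c(i,n)&\text{if }1\leq n\leq e+1,\\
\sum_{j=1}^rh^i(T_{C_j},nH_{C_j}-D_{C_j})&\text{if }n>e+1.
\end{cases}
\]
\end{prop}

\begin{proof}
Suppose that we have a marking $(Z,H)$ of a smooth projective model of $W$. By applying Lemma \ref{place} at distinct points outside $Z$, we can add to $Z$ any finite family of products of projective spaces of dimension between $1$ and $w$. Moreover, the restrictions of a line bundle to these products can be changed arbitrarily and independently, without changing its restriction to $Z$. We use this repeatedly.

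Let $F_1$ be $\PP^1$, embedded by $\langle s^4,s^3t,st^3,t^4\rangle\subseteq H^0(\cO(4))$. For $2\leq i\leq w$ let $F_i\subseteq\PP^i$ be a smooth hypersurface of degree $i+2$. In all cases $h^i_{F_i}(1)=1$, and $h^j_{F_i}(n)=0$ for all other pairs $(j,n)$ with $n\geq1$. By the previous paragraph, some model $W_0$ of $W$ has a marking whose support $X_0$ consists of $c(i,1)$ copies of $F_i$ for each $i$.

For $l=1,\dots,e+1$ we now construct a smooth irreducible divisor $X_l$ on an embedded model $W_l$ of $W$. Start with $X_{l-1}\subseteq W_{l-1}$ and add the varieties $T_C$ for the following $l$-chains $C$. If $l\leq e$, take $c(i,l+1)$ copies of $\{(i,l+1)\}$ for each $i$. If $l=e+1$, take $C_1,\dots,C_r$. Arrange that $H$ restricts to $H_C$ on $T_C$, and mark $T_C$ with its Segre embedding. Choose $D$ trivial on $X_{l-1}$ and equal to $D_C$ on $T_C$. Let $X_l\subseteq W_l$ be the result of Proposition \ref{divisor}, applied with $Z=X_{l-1}$ and $T=\bigcup T_C$.

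Hypotheses (ii) and (iii) of that proposition are clear, and (i) holds for $l=1$. For $l\leq e$, induction and Lemma \ref{chain} show that for $i\leq w$
\[
h^i_{X_l}(n)=c(i,n)\quad(1\leq n\leq l+1),\qquad h^i_{X_l}(n)=0\quad(n>l+1).
\]
As $e(X_l)=l-1$, hypothesis (i) holds at the next step. The divisor $X:=X_{e+1}$ has the required properties.
\end{proof}

\section{Realizing Patterns}

Degree zero is handled by the following standard observation.

\begin{lem}\label{hodge}
Let $m\geq1$ and $J\subseteq\{1,\dots,m\}$. There is a smooth projective variety $W$ of dimension $m$ with $J=\{j\geq1\mid H^j(\cO_W)\neq0\}$.
\end{lem}

\begin{proof}
We use induction on $\#J$. If $J=\emptyset$, take $\PP^m$. Otherwise let $u:=\max J$, and let $W_1$ be a variety of dimension $u+1$ which belongs to $J\setminus\{u\}$. A general hypersurface section $S\subseteq W_1$ of large degree satisfies $H^j(\cO_S)\cong H^j(\cO_{W_1})$ for $j<u$ and $H^u(\cO_S)\neq0$. Take $W=S\times\PP^{m-u}$.
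\end{proof}

\begin{lem}\label{nonnegative}
Let $Q$ be $w$-admissible with $e:=e(Q)\geq0$, and let $W$ be a smooth projective variety of dimension $w+1$. There is a smooth irreducible divisor $X$ on an embedded variety birational to $W$ such that $e(X)=e$, the sets $\cQ_X$ and $Q$ agree in all degrees $n\geq1$, and $h^i_X(0)=h^{i-1}(\cO_W)$ for $2\leq i\leq w$.
\end{lem}

\begin{proof}
Let $(i_0,n_0)\in Q$ with $n_0>e+1$. By (A3) we find points $(i_\nu,n_\nu)\in Q$ with $i_{\nu+1}\geq i_\nu$ and $i_\nu+n_\nu=i_0+n_0-\nu$. The $n_\nu$ decrease strictly. Let $\mu$ be the last index with $n_\mu>e+1$. Then $i_\mu\leq w$ by (A1). Moreover $n_{\mu+1}\leq e+1$, and $n_{\mu+1}\leq e$ if $i_{\mu+1}=w+1$. Hence
\[
i_\mu+n_\mu=i_{\mu+1}+n_{\mu+1}+1\leq w+e+2.
\]
So the points with $\nu\leq\mu$ form an $(e+1)$-chain in $Q$.

It follows that the finite set $\{(i,n)\in Q\mid n>e+1\}$ is a union of $(e+1)$-chains. Apply Proposition \ref{construct} to these chains, with the characteristic function of $Q$ as $c$.
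\end{proof}

\begin{thm}\label{main}
Let $w\geq1$ and $Q\subseteq\{1,\dots,w+1\}\times\Z$. The following statements are equivalent:
\begin{enumerate}
\item[\rm(i)] $Q=\cQ_X$ for a smooth projective variety $X\subseteq\PP^N_\K$ of dimension $w$ and some $N$.
\item[\rm(ii)] $Q$ is $w$-admissible.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is Proposition \ref{necessary}. Let $Q$ be $w$-admissible and put $e:=e(Q)$. In view of Proposition \ref{necessary}, it suffices to find $X$ with $e(X)=e$ such that $\cQ_X$ and $Q$ agree in all degrees $n\geq0$.

\smallskip

\emph{Case 1: $e\geq0$.} By Lemma \ref{hodge} there is $W$ of dimension $w+1$ such that, for $2\leq i\leq w$, we have $H^{i-1}(\cO_W)\neq0$ if and only if $(i,0)\in Q$. Now apply Lemma \ref{nonnegative}.

\smallskip

\emph{Case 2: $e=-1$.} If $(w,n)\in Q$ and $n\geq2$, then $(w,n-1)\in Q$ by (A3). So the positive part of row $w$ is $\{1,\dots,e'\}$ for some $e'\geq0$.

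Let $w=1$. Put $d:=e'+3$ and embed $X=\PP^1$ by $\langle s^d,s^{d-1}t,st^{d-1},t^d\rangle$. The exponents of $t$ which occur in $R(X)_n$ are the numbers $a(d-1)+b$ with $0\leq a,b\leq n$. So $h^1_X(n)\neq0$ exactly for $1\leq n\leq d-3=e'$. Also $e(X)=-1$.

Let $w\geq2$, and put
\[
Q':=\{(i,n)\in Q\mid i\leq w-1\}\cup\{(w,n)\mid n\leq e'\}.
\]
This set is $(w-1)$-admissible. Indeed, it contains all points of $Q$ with $i\leq w$, and $(w+1,m)\in Q$ implies $(w,m+1)\in Q'$. So (A3) passes from $Q$ to $Q'$. Moreover $Q$ and $Q'$ agree in all degrees $n\geq1$.

Choose $W$ of dimension $w$ such that, for $j\geq1$, we have $H^j(\cO_W)\neq0$ if and only if $(j+1,0)\in Q$. In particular $H^w(\cO_W)=0$. By Lemma \ref{nonnegative}, applied to $Q'$, some model of $W$ has a marking $(Z,H)$ such that $\cQ_Z$ agrees with $Q$ in all degrees $n\geq1$. Apply Lemma \ref{prepare} with the line bundle $-wH$, and then Proposition \ref{concentrate}. We obtain an embedded model $(X,H_a,V)$ of $W$ such that $\cQ_X$ agrees with $Q$ in all degrees $n\geq1$. They agree in degree $0$ by the choice of $W$. Finally $H^0(K_X+H_a)\neq0$ for $a\gg0$, since $A$ is big. So $e(X)=-1$.

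\smallskip

\emph{Case 3: $e\leq-2$.} Put $u:=e+w+1$, so that $0\leq u<w$. Let $(i,n)\in Q$ with $i\leq w$. Applying (A3) $n+1$ times, we find $(k,m)\in Q$ with $k\geq i$ and $k+m=i-1$. Then $m<0$, so $k=w+1$ and $m\leq e$. Therefore
\begin{equation}\label{rows}
i\leq e+w+2=u+1.
\end{equation}

Let $u=0$. A point $(1,n)\in Q$ would lead by (A3) to a point $(k,1-k)\in Q$, which (A1) and (A2) exclude. So $Q=\cQ_{\PP^w}$.

Let $u\geq1$. If $(u+1,n)\in Q$ and $n\geq1$, then $(u+1,n-1)\in Q$ by (A3), \eqref{rows} and $(w+1,n+e)\notin Q$. So row $u+1$ is $\{0,\dots,e'\}$ for some $e'\geq-1$. Put
\[
Q':=\{(i,n)\in Q\mid i\leq u\}\cup\{(u+1,n)\mid n\leq e'\}.
\]
This set contains all points of $Q$ with $i\leq w$. If $(w+1,m)\in Q$, then $m+w-u\leq-1$ and so $(u+1,m+w-u)\in Q'$. Hence $Q'$ is $u$-admissible. By Cases 1 and 2 we have $Q'=\cQ_{X'}$ for some $X'$ of dimension $u$.

Let $X:=X'\times\PP^{w-u}$, with the Segre embedding. By the K\"unneth formula,
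\[
h^i_X(n)=\binom{n+w-u}{n}h^i_{X'}(n)\quad\text{for all }i\geq1,\ n\geq0.
\]
As $e(X')\geq-1$, the same formula gives $e(X)=-(w-u)-1=e$. Since $Q$ and $Q'$ agree in all degrees $n\geq0$, the proof is complete.
\end{proof}

\begin{cor}\label{positive}
Each positive pattern $P$ of width $w\geq1$ equals $\cP_X$ for a smooth projectively normal variety $X$ of dimension $w$.
\end{cor}

\begin{proof}
By Reminder \ref{patterns}, row $w$ of $P$ is of the form $\{n\mid n\leq e\}$, and $(j,e+w-j+1)\in P$ for some $j<w$. Positivity gives $e\geq-w-1$. It follows that
\[
Q:=\{(i+1,n)\mid(i,n)\in P,\ i\geq1\}
\]
is $w$-admissible. Choose $X$ with $\cQ_X=Q$. Then $\cP_X=P$. As row $1$ of $Q$ is empty, $X$ is projectively normal.
\end{proof}

\begin{cor}\label{values}
Let $w\geq1$ and $e\geq0$. Let $c:\{1,\dots,w\}\times\Z\to\N_0$ be a function such that $c(i,n)=0$ unless $n\geq1$ and $i+n\leq e+w+2$. Then there is an embedded variety $X$ of dimension $w$ with $e(X)=e$ and $h^i_X(n)=c(i,n)$ for $1\leq i\leq w$ and all $n\in\Z$.
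\end{cor}

\begin{proof}
Apply Proposition \ref{construct} with $W=\PP^{w+1}$. For $n>e+1$ use $c(i,n)$ copies of the $(e+1)$-chain $\{(i,n)\}$.
\end{proof}

\begin{cor}\label{ends}
Let $w\geq1$, $e\in\Z$ and $a_1,\dots,a_w\in\Z\cup\{-\infty\}$. There is an embedded variety $X$ of dimension $w$ with $e(X)=e$ and $\sup\{n\mid h^i_X(n)\neq0\}=a_i$ for $1\leq i\leq w$ if and only if $e\geq-w-1$ and
\begin{enumerate}
\item[\rm(a)] if $a_1\neq-\infty$, then $a_1\geq1$ and $e\geq-w$;
\item[\rm(b)] if $i\geq2$ and $a_i\neq-\infty$, then $a_i\geq0$ and $e\geq i-w-2$.
\end{enumerate}
\end{cor}

\begin{proof}
The conditions are necessary by Proposition \ref{necessary} and the first two paragraphs of Case 3 above. Conversely, assume that they hold. Let $Q$ have the first row $\{n\mid1\leq n\leq a_1\}$, the rows $\{n\mid0\leq n\leq a_i\}$ for $2\leq i\leq w$, and the top row $\{n\mid n\leq e\}$. Then $Q$ is $w$-admissible, and Theorem \ref{main} applies.
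\end{proof}

\begin{rem}
(A) For surfaces, Corollary \ref{positive} reads as follows. Let $e\geq-3$, and let $S\subseteq\N_0$ be a finite set such that $n\in S$ and $n>e+2$ imply $n-1\in S$. Then some smooth projectively normal surface $X$ has $e(X)=e$ and $H^1(X,\cO_X(n))\neq0$ exactly for $n\in S$. No other pairs $(e,S)$ occur for smooth surfaces. The choice $S=\{1\}$ gives rings with $H^2_{R_+}(R)_0=0\neq H^2_{R_+}(R)_1$, as in [10, Section 4].

\smallskip

(B) By (A3), the bound $e+w+2$ in Corollary \ref{values} cannot be increased.

\smallskip

(C) If $e(Q)=-1$ and $w\geq2$, the proof of Theorem \ref{main} realizes $Q$ in every birational class whose groups $H^j(\cO)$ vanish or not as $Q$ prescribes in degree $0$. In particular, if such a set $Q$ has no point of degree $0$, it is realized by a rational variety. \fin
\end{rem}

\section*{References}

\begin{enumerate}
\item[{[1]}] M. Brodmann, \emph{Cohomological invariants of coherent sheaves over projective schemes -- a survey}, in: Local Cohomology and its Applications (G. Lyubeznik, ed.), Lecture Notes in Pure and Applied Mathematics \textbf{226}, M. Dekker (2001), 91--120.

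\item[{[2]}] M. Brodmann and M. Hellus, \emph{Cohomological patterns of coherent sheaves over projective schemes}, J. Pure Appl. Algebra \textbf{172} (2002), 165--182.

\item[{[3]}] M. Brodmann and R. Y. Sharp, \emph{Local Cohomology: An Algebraic Introduction with Geometric Applications}, Cambridge University Press (1998).

\item[{[4]}] A. Conca, J. Herzog, N. V. Trung and G. Valla, \emph{Diagonal subalgebras of bigraded algebras and embeddings of blow-ups of projective spaces}, Amer. J. Math. \textbf{119} (1997), 859--901.

\item[{[5]}] D. Eisenbud and F.-O. Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009), 859--888.

\item[{[6]}] E. G. Evans and P. Griffith, \emph{Local cohomology modules for normal domains}, J. London Math. Soc. (2) \textbf{19} (1979), 277--284.

\item[{[7]}] A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

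\item[{[8]}] R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics \textbf{52}, Springer (1977).

\item[{[9]}] H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. \textbf{79} (1964), 109--326.

\item[{[10]}] K. Kurano, E. Sato, A. K. Singh and K.-i. Watanabe, \emph{Multigraded rings, diagonal subalgebras, and rational singularities}, J. Algebra \textbf{322} (2009), 3248--3267.

\item[{[11]}] R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer (2004).

\item[{[12]}] J. Migliore, U. Nagel and C. Peterson, \emph{Constructing schemes with prescribed cohomology in arbitrary codimension}, J. Pure Appl. Algebra \textbf{152} (2000), 245--251.

\item[{[13]}] A. P. Rao, \emph{Liaison among curves in $\PP^3$}, Invent. Math. \textbf{50} (1979), 205--217.
\end{enumerate}

\end{document}
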